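\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,mathtools,enumitem,parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Gl}{\mathcal{G}}

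\title{On exotic Gluck twists in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq1$, we exhibit a smooth knot in $S^{8k+1}$ whose Gluck twist is an exotic sphere, however the knot is parametrised. These spheres carry no metric of positive scalar curvature. More generally, for every $n\geq5$, we compute the Gluck twist along any knot in $S^n$ from the bordism class of a Seifert surface. The twist is exotic for all parametrisations exactly when $n\equiv1 \pmod 8$ and the signature is an odd multiple of its least positive value, or $n\in\{31,63,127\}$ and the Arf invariant is one.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\colon S^{n-2}\hookrightarrow S^n$ be a smooth embedding with $n\geq4$, which we call a \emph{knot}. Identify a tubular neighbourhood of $K$ with $S^{n-2}\times D^2$ and let $E_K$ be the exterior. The \emph{Gluck twist} of $S^n$ along $K$ is the homotopy sphere
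\[
S^n_K=E_K\cup_\tau (S^{n-2}\times D^2),\qquad \tau(y,z)=(\rho_z(y),z),
\]
where $\rho_z\in\SO(n-1)$ rotates a fixed $2$-plane by $z\in S^1$. Whether $S^4_K$ is always diffeomorphic to $S^4$ is a well-known problem going back to Gluck~\cite{Glu62}. In their study of knot traces, Bais et al.\ ask the same question for every $n\geq4$ \cite[Question~8.7]{BDH}. They show that the answer is positive if $n\geq5$ and $K$ extends to an embedding $D^{n-1}\hookrightarrow D^{n+1}$ \cite[Proposition~5.3]{BDH}.

This article treats all knots in all dimensions $n\geq5$. We begin with the fact that knotting can make a Gluck twist exotic. By a \emph{reparametrisation} of $K$ we mean a knot $K\circ g$, where $g$ is a diffeomorphism of $S^{n-2}$.

\begin{alphatheorem}\label{thm:A}
For every $k\geq1$, there is a knot $K$ in $S^{8k+1}$ such that $S^{8k+1}_K$ bounds no spin manifold and admits no metric of positive scalar curvature. The same holds for every reparametrisation of $K$.
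\end{alphatheorem}

The knots can be taken to be algebraic. For $k=1$, an example is
\[
\{z_0^3+z_1^{167}+z_2^2+z_3^2+z_4^2=0\}\cap S^9\subseteq\C^5,
\]
which is diffeomorphic to the standard $7$-sphere.

\subsection{Knots with exotic Gluck twists}

We can list all the knots that behave in this way. Write $\Theta_n$ for the group of oriented homotopy $n$-spheres, and $bP_{n+1}$ for the subgroup of those that bound parallelisable manifolds. If $n\equiv1\pmod4$, let $\sigma(K)$ be the signature of a Seifert surface; for $n\geq9$ its possible values are the multiples of $8|bP_{n-1}|$. If $n\equiv3\pmod4$, let $\Arf(K)\in\Z/2$ be the Arf invariant.

\begin{alphatheorem}\label{thm:B}
Let $K$ be a knot in $S^n$ with $n\geq5$. The Gluck twist along every reparametrisation of $K$ is exotic if and only if
\begin{enumerate}[label=(\roman*)]
\item $n\equiv1\pmod8$ and $\sigma(K)$ is an odd multiple of $8|bP_{n-1}|$, or
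\item $n\in\{31,63,127\}$ and $\Arf(K)=1$.
\end{enumerate}
Such knots exist in each of these dimensions.
\end{alphatheorem}

\subsection{A formula for the Gluck twist}

Capping off a Seifert surface with a disc, by means of the parametrisation, gives a closed almost framed $(n-1)$-manifold. We call its bordism class
\[
x(K)\in\pi_{n-1}(G/O)
\]
the \emph{Seifert class} of $K$. It turns out that the Gluck twist depends on nothing else. Let $\iota\colon\Theta_n\to\pi_n(G/O)$ be the normal invariant, whose kernel is $bP_{n+1}$, and write $x\eta$ for the composition of $x$ with the Hopf map $\eta\colon S^n\to S^{n-1}$.

\begin{alphatheorem}\label{thm:C}
For every $n\geq5$, there is a homomorphism $\gamma\colon\pi_{n-1}(G/O)\to\Theta_n$ such that
\[
S^n_K=\gamma(x(K))
\]
for all knots $K$ in $S^n$. It satisfies $2\gamma(x)=0$ and $\iota\gamma(x)=x\eta$ for all $x$.
\end{alphatheorem}

The proof uses the \emph{trace} $X(K)$, which is $D^{n+1}$ with an $(n-1)$-handle attached along $K$. As observed in \cite{BDH}, adding one $2$-handle to $X(K)$ gives a manifold bounded by $S^n_K$. We show that this manifold is homotopy equivalent to a punctured sphere bundle over $S^2$, with normal invariant $x(K)$.

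We then identify the set $\Gl_n\subseteq\Theta_n$ of all Gluck twists of $S^n$.

\begin{alphatheorem}\label{thm:D}
For $n\geq5$, the set $\Gl_n$ is an elementary abelian $2$-subgroup of $\Theta_n$, and $\iota(\Gl_n)=\pi_{n-1}(G/O)\,\eta$. Unless $n=2^j-3$ with $j\geq8$, we have
\[
\Gl_n\cong
\begin{cases}
\pi_{n-1}(G/O)\,\eta\ \oplus\ \Z/2 & \text{if } n\equiv3\pmod8,\\
\pi_{n-1}(G/O)\,\eta & \text{otherwise.}
\end{cases}
\]
The extra summand is the subgroup of order two in $bP_{n+1}$.
\end{alphatheorem}

In particular, all Gluck twists are standard for $5\leq n\leq8$, and exotic ones exist whenever $n\geq9$ and $n\equiv1,2,3\pmod8$. In the excluded dimensions $253, 509,\dots$, the one point that we leave undecided is whether the Kervaire sphere lies in $\Gl_n$. Our methods give no information on the diffeomorphism type when $n=4$.

\subsection{Earlier work}

Browder~\cite{Bro67} and Lashof--Shaneson~\cite{LS69} studied regluings of $S^{n-2}\times D^2$ in order to bound the number of knots with a given exterior. If arbitrary gluing maps are allowed, then every homotopy sphere of dimension $n\geq5$ occurs, since one can use a diffeomorphism supported in a disc. The question above is about the linear map $\tau$.

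For a reparametrised unknot, the Gluck twist is an instance of the Milnor--Munkres--Novikov pairing, whose non-triviality is classical~\cite{Bre67,Lev70}. Exotic Gluck twists caused only by the parametrisation are therefore implicit in that literature. Those in Theorems~\ref{thm:A} and~\ref{thm:B} cannot be removed by a change of parametrisation.

We use two further classical ideas. Milnor~\cite{Mil65} obtained homotopy spheres that bound no spin manifold by surgery on the product of an almost parallelisable manifold and a circle. The boundaries of homotopy smoothings of a punctured manifold were studied by Sullivan and by Brumfiel~\cite{Bru71}, and our $\gamma$ is a special case of their boundary map.

\subsection{Structure}

Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:seifert} introduces the Seifert class and gives a direct proof of Theorem~\ref{thm:A}. Theorems~\ref{thm:C}, \ref{thm:D} and~\ref{thm:B} are proved in Sections~\ref{sec:formula}, \ref{sec:bP} and~\ref{sec:unparam}, respectively. Section~\ref{sec:traces} returns to surgeries and traces, and Section~\ref{sec:questions} lists what remains open.

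\subsection{Conventions}

Manifolds are smooth, compact and oriented, and ``o.p.'' stands for ``orientation-preserving(ly)''. We orient $S^n_K$ by $E_K$. Since $\pi_1(\SO(n-1))\cong\Z/2$, the maps $\tau$ and $\tau^{-1}$ are isotopic, so the orientation of the normal disc plays no role. As $\Theta_5$, $\Theta_6$ and $\pi_5(G/O)$ vanish, Theorems~\ref{thm:B}--\ref{thm:D} are trivial for $n\in\{5,6\}$. We assume $n\geq7$ in Sections~\ref{sec:seifert}--\ref{sec:unparam}.

\section{Background on homotopy spheres and normal invariants}\label{sec:background}

\subsection{Almost framed manifolds}

References for this subsection are \cite{KM63,Lev85}. An \emph{almost framing} of a closed $m$-manifold is a stable framing of the complement of an open disc. Collapsing the framed part gives a degree one normal map to $S^m$. This identifies the almost framed bordism group with
\[
A_m\coloneqq\pi_m(G/O).
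\]
For $m\geq6$, there is an exact sequence
\begin{equation}\label{eq:KM}
L_{m+1}\xrightarrow{\ b\ }\Theta_m\xrightarrow{\ \iota\ }A_m\xrightarrow{\ \theta\ }L_m\xrightarrow{\ b\ }\Theta_{m-1},
\end{equation}
where $L_m=\Z,0,\Z/2,0$ for $m\equiv0,1,2,3\pmod4$. The surgery obstruction $\theta$ is one eighth of the signature or the Kervaire invariant. The group $\Theta_m$ is finite, and $b(L_{m+1})=bP_{m+1}$. For $k\geq2$, the largest power of two dividing $|bP_{4k}|$ is
\begin{equation}\label{eq:order}
2^{2k-2}\ \text{ if $k$ is even},\qquad 2^{2k-1}\ \text{ if $k$ is odd}.
\end{equation}
If $Z$ is a closed $4k$-manifold whose Pontryagin classes $p_i$ vanish for $0<i<k$, then comparing the coefficients of $p_k$ in the $L$- and $\hat A$-polynomials gives
\begin{equation}\label{eq:Ahat}
\hat A(Z)=-\frac{\sigma(Z)}{2^{2k+1}(2^{2k-1}-1)}.
\end{equation}

\subsection{The \texorpdfstring{$\alpha$}{alpha}-invariant}

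The Atiyah--Bott--Shapiro orientation $\mathrm{MSpin}\to KO$ induces a ring homomorphism $\alpha\colon\Omega_*^{\Spin}\to KO_*$. It equals $\hat A$ in degrees $8k$ and $\hat A/2$ in degrees $8k+4$. The class $\eta$ is represented by the circle with its non-bounding spin structure. The groups $KO_{8k+1}\cong KO_{8k+2}\cong\Z/2$ are generated by $\eta$ and $\eta^2$ times a generator of $KO_{8k}\cong\Z$. Hitchin~\cite{Hit74} proved that $\alpha$ vanishes on closed spin manifolds of positive scalar curvature.

An almost framing determines a spin structure when $m\geq3$, so $\alpha$ is defined on $A_m$. By \eqref{eq:KM}, \eqref{eq:order} and \eqref{eq:Ahat}, for $x\in A_{8k}$ we have
\begin{equation}\label{eq:parity}
\alpha(x)\text{ is odd}\iff\theta(x)\text{ is an odd multiple of }|bP_{8k}|\iff\theta(x)\notin2\theta(A_{8k}).
\end{equation}

\subsection{Normal invariants}

For a manifold $P$, the set $[P,G/O]$ classifies degree one normal maps of pairs to $(P,\partial P)$ up to normal bordism. Restriction to the boundary or to a submanifold corresponds to taking transverse preimages. The following is a consequence of the $\pi$-$\pi$ theorem and the $h$-cobordism theorem.

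\begin{theorem}[Sullivan, Wall {\cite[Chapters~3, 4 and~10]{Wal99}}]\label{thm:pipi}
Let $P$ be a simply connected manifold of dimension at least six with non-empty, simply connected boundary. Suppose that two homotopy equivalences of pairs $f_i\colon(W_i,\partial W_i)\to(P,\partial P)$, $i=1,2$, have the same normal invariant in $[P,G/O]$. Then there is a diffeomorphism $h\colon W_1\to W_2$ such that $f_2h\simeq f_1$ as maps of pairs.
\end{theorem}

We also need two facts about the space $G/O$.

\begin{theorem}[Sullivan, see {\cite[Chapter~5]{MM79}}]\label{thm:split}
After localisation at $2$, the space $B\SO$ is a homotopy retract of $G/O$.
\end{theorem}

We fix the inclusion $s\colon B\SO_{(2)}\to(G/O)_{(2)}$ of such a retract.

\begin{theorem}[Sullivan, Brumfiel--Madsen--Milgram {\cite{BMM73}}]\label{thm:kervaire}
There are classes $\kappa_{4i+2}\in H^{4i+2}(G/O;\Z/2)$, $i\geq0$, with the following properties. If $N$ is a closed, simply connected manifold of dimension $2$ modulo $4$ with total Wu class $v$, then the surgery obstruction of $y\colon N\to G/O$ is
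\[
\theta(y)=\Big\langle v^2\cup\sum_i y^*\kappa_{4i+2},[N]\Big\rangle.
\]
All these classes lie in the subalgebra generated, over the Steenrod algebra, by those whose degree has the form $2^j-2$.
\end{theorem}

\subsection{Stable stems}\label{subsec:stems}

The natural map $\pi_m^s\to A_m$ commutes with multiplication by $\eta$ and has kernel $\im J$. It is onto if $m\not\equiv0\pmod4$ \cite{Ada66}. The complex $e$-invariant is injective on $\im J\subseteq\pi^s_{8k-1}$ \cite{Ada66,Qui71}.

By Browder~\cite{Bro69}, an element of Kervaire invariant one lies in a stem of the form $2^{j+1}-2$ and is detected by $h_j^2$ in the Adams spectral sequence. No such element exists for $j\geq7$ \cite{HHR16}. For $j=2,3$, the squares $\nu^2$ and $\sigma^2$ of the Hopf maps are examples, and both are annihilated by $\eta$ \cite{Tod62}. Examples also exist for $j=4$ \cite{MT67}, for $j=5$ \cite{BJM84} and for $j=6$ \cite{LWX24}. The last reference is used only for the existence statement in Theorem~\ref{thm:B} when $n=127$, and for Theorem~\ref{thm:D} when $n=125$.

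\section{Seifert surfaces and spin bordism}\label{sec:seifert}

\subsection{The Seifert class}

The projection $\partial E_K=S^{n-2}\times S^1\to S^1$ extends to a map $t\colon E_K\to S^1$, uniquely up to homotopy rel boundary. A regular fibre $V$ of $t$ is a Seifert surface. We orient it so that $K$ is its oriented boundary. The two normal vector fields of $V\subseteq S^n\subseteq\R^{n+1}$ give $V$ a stable framing.

\begin{definition}
The \emph{Seifert class} $x(K)\in A_{n-1}$ is the class of the almost framed manifold $\widehat V=V\cup_K D^{n-1}$.
\end{definition}

Any two choices of $V$ are framed bordant rel boundary, so $x(K)$ is well defined. If $n$ is odd, then $\theta(x(K))$ is $\sigma(K)/8$ or $\Arf(K)$; see \cite[Section~3]{Lev66} for the latter.

\begin{lemma}\label{lem:x}
The Seifert class has the following properties.
\begin{enumerate}[label=(\roman*)]
\item As $g$ runs over the o.p.\ diffeomorphisms of $S^{n-2}$, the class $x(K\circ g)$ runs over the coset $x(K)+\iota\Theta_{n-1}$. If $g$ is a reflection, then $x(K\circ g)=-x(K)$.
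\item We have $x(K\#K')=x(K)+x(K')$.
\item If $r$ is a reflection of $S^n$, then $x(r\circ K)=x(K)$.
\item Every element of $A_{n-1}$ is the Seifert class of a knot in $S^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), an o.p.\ diffeomorphism $g$ changes $\widehat V$ by a connected sum with the twisted sphere $D^{n-1}\cup_gD^{n-1}$, and every element of $\Theta_{n-1}$ is a twisted sphere. A reflection reverses the orientation of $V$ together with its normal vector in $S^n$, which gives the inverse bordism class. For (ii), use the boundary connected sum of two Seifert surfaces.

For (iii), let $u\colon V\to S^n$ be the positive unit normal field of $V$ in $S^n$. The Seifert surface $r(V)$ of $r\circ K$ has positive unit normal $-r(u)$. After identifying $r(V)$ with $V$, the two framings differ by the map
\[
V\to\SO(n+1),\qquad p\mapsto r\circ R_{u(p)},
\]
where $R_w$ denotes the reflection in $w^\perp$. This map factors through $u$, which is null-homotopic because $\dim V<n$.

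By (i) and \eqref{eq:KM}, to prove (iv) it suffices to realise, up to sign, each non-zero $\ell\in L_{n-1}$ with $b(\ell)=0$ as $\theta(x(K))$. Write $n=2q+1$. If $q$ is even, take the link in $S^n$ of the singularity
\begin{equation}\label{eq:brieskorn}
z_0^3+z_1^{6|\ell|-1}+z_2^2+\dots+z_q^2=0.
\end{equation}
It is a homotopy sphere whose Milnor fibre has signature $\pm8\ell$ \cite{Bri66}. If $q$ is odd, take the link of $z_0^3+z_1^2+\dots+z_q^2=0$. It is a homotopy sphere with Alexander polynomial $t^2-t+1$, and hence has Arf invariant one \cite{Bri66,Lev66}. In both cases the link represents $\pm b(\ell)=0\in\Theta_{n-2}$, so it can be parametrised by $S^{n-2}$.
\end{proof}

\subsection{The spin bordism class of a Gluck twist}

The boundary of the trace
\[
X(K)=D^{n+1}\cup(D^{n-1}\times D^2)
\]
is the \emph{surgery} $S^n(K)=E_K\cup(D^{n-1}\times S^1)$. The \emph{dual curve} $\{0\}\times S^1$ has two framings. Surgery with the product framing gives back $S^n$. Surgery with the other one, which we call the \emph{twisted framing}, gives $S^n_K$.

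\begin{proposition}\label{prop:spin}
In $\Omega_n^{\Spin}$ we have $[S^n_K]=\eta\cdot[\widehat V]$. In particular, $\alpha(S^n_K)=\eta\cdot\alpha(x(K))$.
\end{proposition}

\begin{proof}
Put $M=S^n(K)$ and extend $t$ to $M\to S^1$ by the projection of $D^{n-1}\times S^1$. Then $\widehat V$ is a regular fibre of $t$. Let $\mathfrak s$ be the restriction to $M$ of the unique spin structure of $X(K)$. It induces on $\widehat V$ the spin structure given by the almost framing, because over $V$ both come from $D^{n+1}$. Let $\mathfrak s'$ be obtained from $\mathfrak s$ by the action of the class $t\in H^1(M;\Z/2)$.

The spin structure $\mathfrak s$ extends over a $2$-handle attached along the dual curve with the product framing, since the resulting cobordism is $X(K)$ with a ball removed. As $t$ has degree one on the dual curve, $\mathfrak s'$ extends over the $2$-handle with the twisted framing. Hence $[S^n_K]=[M,\mathfrak s']$.

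Forgetting the map and taking a regular fibre define an isomorphism
\[
\Omega_n^{\Spin}(S^1)\cong\Omega_n^{\Spin}\oplus\Omega_{n-1}^{\Spin}.
\]
It sends $(M,\mathfrak s,t)$ to $(0,[\widehat V])$. So $(M,\mathfrak s,t)$ is spin bordant over $S^1$ to $\widehat V\times S^1$, where the circle has its bounding spin structure. Now change the spin structure of this bordism by the class of its map to $S^1$. We obtain a spin bordism from $(M,\mathfrak s')$ to the product of $\widehat V$ with the non-bounding circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $K$ be any parametrisation of the link of \eqref{eq:brieskorn} with $q=4k$ and $\ell=|bP_{8k}|$. For $k=1$ we have $\ell=28$, which gives the example in the introduction. By \eqref{eq:parity}, the integer $\alpha(x(K))$ is odd. Hence $\alpha(S^{8k+1}_K)\neq0$ by Proposition~\ref{prop:spin}. So $S^{8k+1}_K$ is not a spin boundary, and by \cite{Hit74} it has no metric of positive scalar curvature.
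\end{proof}

\section{Computing Gluck twists from traces}\label{sec:formula}

Following the proof of \cite[Proposition~5.3]{BDH}, let $W(K)$ be obtained from $X(K)$ by attaching a $2$-handle along the dual curve with the twisted framing. Then $W(K)$ is simply connected and $\partial W(K)=S^n_K$.

\subsection{The unknot}

Let $U$ be the standard embedding $S^{n-2}\hookrightarrow S^n$. Then $E_U=D^{n-1}\times S^1$ and $X(U)=S^{n-1}\times D^2$. The manifold $P\coloneqq W(U)$ is the complement of an open ball in the total space $N$ of the non-trivial linear $S^{n-1}$-bundle over $S^2$. The cocore of the $(n-1)$-handle and the core of the $2$-handle form a section $S\subseteq P$, and $P\simeq S^{n-1}\vee S$, where $S^{n-1}$ is a fibre.

The quotient $C\coloneqq N/S$ is the Thom space of the non-trivial vector bundle of rank $n-1$ over $S^2$. This bundle has $w_2\neq0$, so $\operatorname{Sq}^2$ is non-zero on its Thom class and
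\[
C\simeq S^{n-1}\cup_\eta e^{n+1}.
\]
In other words, if $c\colon P\to P/S\simeq S^{n-1}$ is the quotient map, then
\begin{equation}\label{eq:eta}
c|_{\partial P}\simeq\eta\colon S^n\to S^{n-1}.
\end{equation}

\subsection{The general case}

\begin{proposition}\label{prop:normal}
For every knot $K$ in $S^n$, there is an o.p.\ homotopy equivalence of pairs
\[
f_K\colon(W(K),S^n_K)\to(P,\partial P)
\]
whose normal invariant is $x(K)\circ c\in[P,G/O]$.
\end{proposition}

\begin{proof}
The identity of $S^{n-2}\times S^1$ extends to a map $E_K\to E_U=D^{n-1}\times S^1$ with second coordinate $t$, because $D^{n-1}$ is contractible. Together with the identity of $S^{n-2}\times D^2$, this gives a degree one map $S^n\to S^n$. Extend it over $D^{n+1}$ by coning, and over the two handles by the identity. This defines $f_K$.

The map $f_K$ induces an isomorphism of the chain complexes of the two handle decompositions, and both manifolds are simply connected. On the boundary it is a degree one map between homotopy spheres. It is therefore a homotopy equivalence of pairs. Let $\xi$ be the stable bundle over $P$ that pulls back to the stable normal bundle of $W(K)$.

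Since $P\simeq S^{n-1}\vee S$, it suffices to compute the normal invariant on the two spheres. Over a neighbourhood of $S$, the map $f_K$ is a diffeomorphism, so the normal invariant is trivial on $S$.

For the fibre, restrict successively to $X(U)$, to $\partial X(U)=S^{n-1}\times S^1$ and to $S^{n-1}\times\{z\}$, where $z$ is a regular value of $t$. The preimages are $X(K)$, $S^n(K)$ and $\widehat V$. The almost framing associated with the normal map $\widehat V\to S^{n-1}$ is obtained by trivialising $\xi$ over the disc $D^{n-1}\times\{z\}\subseteq E_U$ and pulling back to $V$. We may use a trivialisation that is defined over the whole $0$-handle of $P$. The resulting framing of $V$ is then induced by a framing of the $0$-handle of $W(K)$, so it is the framing used to define $x(K)$. Thus the normal invariant on the fibre is $x(K)$.
\end{proof}

\begin{lemma}\label{lem:sum}
We have $S^n_{K\#K'}=S^n_K\#S^n_{K'}$ in $\Theta_n$.
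\end{lemma}

\begin{proof}
Form the connected sum at points of $S^{n-2}$ that are fixed by the rotations $\rho_z$. Around such a point, choose a ball that meets the knot in a standard ball pair, in coordinates in which $\rho_z$ acts linearly on $D^{n-2}$. The exterior of this ball pair is $D^{n-2}\times[0,1]\times S^1$, and $\tau$ extends over it by the formula $(y,a,z)\mapsto(\rho_z(y),a,z)$. This extension identifies the Gluck twist of the ball with the ball itself.

The manifold $S^n_{K\#K'}$ is obtained from $S^n_K$ and $S^n_{K'}$ by deleting these two balls and gluing. Since the same formula is used for $K$ and for $K'$, the gluing map is the standard one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $x(K)=x(K')$. By Proposition~\ref{prop:normal} and Theorem~\ref{thm:pipi}, there is an o.p.\ diffeomorphism $W(K)\to W(K')$, and hence $S^n_K=S^n_{K'}$ in $\Theta_n$. By Lemma~\ref{lem:x}(iv), the rule $\gamma(x(K))=S^n_K$ therefore defines a map $A_{n-1}\to\Theta_n$. It is a homomorphism by Lemmas~\ref{lem:x}(ii) and~\ref{lem:sum}.

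If $r$ is a reflection of $S^n$, then $S^n_{r\circ K}=-S^n_K$, whereas $x(r\circ K)=x(K)$ by Lemma~\ref{lem:x}(iii). Hence $2\gamma=0$.

Finally, $\iota(S^n_K)$ is the normal invariant of the restriction of $f_K$ to the boundary. By Proposition~\ref{prop:normal} and \eqref{eq:eta}, it equals $x(K)\circ c|_{\partial P}=x(K)\eta$.
\end{proof}

\section{Gluck twists that bound parallelisable manifolds}\label{sec:bP}

By Theorem~\ref{thm:C}, the sphere $\gamma(x)$ lies in $bP_{n+1}$ exactly when $x\eta=0$, that is, when $x$ extends to a map $C\to G/O$. We now identify $\gamma(x)$ in this situation. We regard a map defined on $C=N/S$ also as a map defined on $N$. The first step is a standard property of the boundary map of \cite{Bru71}.

\begin{lemma}\label{lem:boundary}
If $y\colon C\to G/O$ extends $x\in A_{n-1}$, then $\gamma(x)=b(\theta(y))$, where $\theta(y)\in L_{n+1}$ is the surgery obstruction of $y$ over $N$.
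\end{lemma}

\begin{proof}
Choose $K$ with $x(K)=x$. Represent $y$ by a normal map $Z\to N$ that is a diffeomorphism over the ball $\overline{N\setminus P}$, and let $Z^\circ$ be the preimage of $P$. By Proposition~\ref{prop:normal}, the maps $Z^\circ\to P$ and $f_K$ are normally bordant as maps of pairs. The part of the bordism over $\partial P$ is a normal bordism $Q$ from $S^n$ to $S^n_K$.

Thus $Z^\circ$ is normally bordant rel boundary to $Q\cup W(K)$. Since $f_K$ is a homotopy equivalence, $Q$ has surgery obstruction $\pm\theta(y)$. The target bundle is trivial over $\partial P$, which bounds a ball in $N$. Hence $D^{n+1}\cup Q$ is a framed manifold with boundary $S^n_K$ and invariant $\pm\theta(y)\in L_{n+1}$. This shows that $\gamma(x)=\pm b(\theta(y))$, and the sign is irrelevant as $2\gamma=0$.
\end{proof}

The next lemma is a special case of the integrality theorem for spin$^c$ manifolds and of a Rokhlin congruence due to Zhang~\cite{Zha93}. We include a short proof.

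\begin{lemma}\label{lem:index}
Suppose that $n+1=4k$, that $y\colon C\to G/O$ extends $x$, and that $Z\to N$ is a normal map representing $y$. Then $\hat A(Z)$ is an integer. If $k$ is odd, then its reduction modulo $2$ is $\alpha(x)\in KO_{4k-2}\cong\Z/2$.
\end{lemma}

\begin{proof}
The stable normal bundle of $Z$ is pulled back from a bundle $\xi$ over $N$ with $w_2(\xi)=w_2(N)$. If $H$ is the pullback to $N$ of the Hopf bundle over $S^2$, then $\xi-H$ has a unique spin structure. The Thom spectrum of the Hopf bundle, shifted to start in degree zero, is $T=S^0\cup_\eta e^2$. So $Z\to S^2$ defines a class
\[
[Z]\in\pi_{4k}(\mathrm{MSpin}\wedge T).
\]
The pinch map $T\to S^2$ sends $[Z]$ to the spin bordism class of the preimage of a fibre of $N$. This is the image of $x$ in $\Omega^{\Spin}_{4k-2}$.

Now apply $\mathrm{MSpin}\to KO$. Since $KO_{4k-1}=0$, there is an exact sequence
\[
0\to KO_{4k}\to\pi_{4k}(KO\wedge T)\to KO_{4k-2}\to0.
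\]
The middle group is $\Z$, by Wood's equivalence $KO\wedge T\simeq KU$. The first map is therefore an isomorphism if $k$ is even, and multiplication by $2$ if $k$ is odd. In both cases, the class of a closed spin manifold is sent to its $\hat A$-genus in the middle group. As $\Omega^{\Spin}_{4k-2}$ is finite, a non-zero multiple of $[Z]$ is the class of a closed spin manifold. So $[Z]$ is sent to $\hat A(Z)$ as well. Both claims follow.
\end{proof}

\begin{proposition}\label{prop:bP}
Let $x\in A_{n-1}$ satisfy $x\eta=0$.
\begin{enumerate}[label=(\roman*)]
\item If $n$ is even or $n\equiv7\pmod8$, then $\gamma(x)=0$.
\item If $n\equiv3\pmod8$, then $\gamma(x)=0$ if and only if $\alpha(x)=0$.
\item If $n\equiv1\pmod4$ and $n+3$ is not a power of two, then $\gamma(x)=0$.
\item If $n\equiv1\pmod4$ and $x$ has an extension $C\to G/O$ that induces zero on reduced $\Z/2$-cohomology, then $\gamma(x)=0$.
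\end{enumerate}
\end{proposition}

\begin{proof}
Let $y\colon C\to G/O$ extend $x$, so that $\gamma(x)=b(\theta(y))$. If $n$ is even, then $L_{n+1}=0$.

Suppose that $n+1=4k$, and represent $y$ by $Z\to N$. The cohomology of $N$ lies in degrees $0$, $2$, $4k-2$ and $4k$. Hence $p_i(Z)=0$ for $0<i<k$, and $\sigma(Z)=8\theta(y)$. By \eqref{eq:Ahat},
\[
\theta(y)=-2^{2k-2}(2^{2k-1}-1)\,\hat A(Z).
\]
The element $b(\theta(y))$ of the cyclic group $bP_{4k}$ has order at most two. So it vanishes if and only if $\theta(y)$ is divisible by the power of two in \eqref{eq:order}. By Lemma~\ref{lem:index}, this always holds for even $k$, and it holds for odd $k$ exactly when $\alpha(x)=0$. This proves (i) and (ii).

Part (iv) is immediate from the formula in Theorem~\ref{thm:kervaire}. In the situation of (iii), the reduced cohomology of $C$ lies in degrees $n-1$ and $n+1$, neither of which has the form $2^j-2$. So $y^*\kappa_{2^j-2}=0$ for all $j$. By Theorem~\ref{thm:kervaire}, all the classes $y^*\kappa_{4i+2}$ vanish, and $\theta(y)=0$.
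\end{proof}

Let $m\geq8$ be divisible by four. We call $x\in A_m$ \emph{basic} if its localisation at $2$ is an odd multiple of the image under $s$ of a generator of $\pi_m(B\SO)\cong\Z$. Basic elements exist. Since $s$ is the inclusion of a retract and the kernel of $\theta$ is finite,
\begin{equation}\label{eq:basic}
\theta(x)\notin2\theta(A_m)\qquad\text{for every basic }x\in A_m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Theorem~\ref{thm:C} and Lemma~\ref{lem:x}(iv), the set $\Gl_n$ is the image of $\gamma$. It is thus an elementary abelian $2$-group with $\iota(\Gl_n)=A_{n-1}\eta$, and
\[
\Gl_n\cong A_{n-1}\eta\oplus(\Gl_n\cap bP_{n+1}).
\]
The second summand has order at most two because $bP_{n+1}$ is cyclic. By Proposition~\ref{prop:bP}, it vanishes unless $n\equiv3\pmod8$ or $n=2^j-3$. If $n=2^j-3$ with $j\leq7$, then $bP_{n+1}=0$ by \eqref{eq:KM} and Section~\ref{subsec:stems}.

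It remains to show that the summand is non-zero for $n=8k+3$. Theorem~\ref{thm:C}, Proposition~\ref{prop:spin} and Lemma~\ref{lem:x}(iv) imply that $\alpha(x\eta)=\eta\cdot\alpha(x)$ for all $x\in A_m$ with $m\geq6$. Let $x_0\in A_{8k}$ be basic and put $x=x_0\eta^2$. By \eqref{eq:parity} and \eqref{eq:basic}, the integer $\alpha(x_0)$ is odd, so $\alpha(x)\neq0$. The element $x\eta=x_0\eta^3$ has order at most two, and its localisation comes from $\pi_{8k+3}(B\SO)=0$. So $x\eta=0$. By Proposition~\ref{prop:bP}(ii), the sphere $\gamma(x)$ is a non-zero element of $bP_{n+1}$.
\end{proof}

\begin{remark}
Combining Theorem~\ref{thm:D} with Toda's tables \cite{Tod62} gives
\[
\Gl_9\cong(\Z/2)^2,\qquad \Gl_{10}\cong\Gl_{11}\cong\Gl_{15}\cong\Z/2,
\]
and $\Gl_n=0$ for all other $5\leq n\leq16$. For instance, no exotic $7$-sphere is a Gluck twist, and exactly one exotic $11$-sphere is.
\end{remark}

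\section{Gluck twists that are exotic for every parametrisation}\label{sec:unparam}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:C} and Lemma~\ref{lem:x}(i), some reparametrisation of $K$ has a standard Gluck twist if and only if $x(K)\in\ker\gamma+\iota\Theta_{n-1}$. By \eqref{eq:KM}, this is equivalent to
\begin{equation}\label{eq:criterion}
\theta(x(K))\in\theta(\ker\gamma).
\end{equation}
Since $2\gamma=0$, we have
\[
2\theta(A_{n-1})\subseteq\theta(\ker\gamma)\subseteq\theta(A_{n-1}),
\]
and the first group has index at most two in the last. We determine the middle group in each dimension.

\emph{Case 1: $n$ is even.} All three groups vanish, so \eqref{eq:criterion} always holds. This case is also covered by \cite[Remark~5.4]{BDH}.

\emph{Case 2: $n\equiv1\pmod8$.} If $\theta(x)\notin2\theta(A_{n-1})$, then $\alpha(\gamma(x))\neq0$ by \eqref{eq:parity} and Proposition~\ref{prop:spin}. Hence $\theta(\ker\gamma)=2\theta(A_{n-1})$. So \eqref{eq:criterion} fails exactly when $\sigma(K)$ is an odd multiple of $8|bP_{n-1}|$.

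\emph{Case 3: $n\equiv5\pmod8$.} Here $n\geq13$. As $\pi_n(B\SO)=0$, a generator of $\pi_{n-1}(B\SO)$ extends to a map $w\colon C\to B\SO$. Since $C$ is a finite complex and a double suspension, $[C,(G/O)_{(2)}]=[C,G/O]\otimes\Z_{(2)}$. After replacing $w$ by an odd multiple, we can thus find $y\colon C\to G/O$ whose localisation is $s\circ w$. The restriction $x\in A_{n-1}$ of $y$ is basic.

The first non-zero Stiefel--Whitney class of a bundle always has degree a power of two. Neither $n-1$ nor $n+1$ is a power of two, so $w$ induces zero on reduced $\Z/2$-cohomology, and hence so does $y$. By Proposition~\ref{prop:bP}(iv), we have $\gamma(x)=0$. Now \eqref{eq:basic} gives $\theta(\ker\gamma)=\theta(A_{n-1})$, so \eqref{eq:criterion} always holds.

\emph{Case 4: $n\equiv3\pmod4$.} Condition \eqref{eq:criterion} holds if $\Arf(K)=0$. By Section~\ref{subsec:stems}, every element of $A_{n-1}$ comes from $\pi^s_{n-1}$, and $\theta(A_{n-1})\neq0$ exactly when $n=2^{j+1}-1$ with $2\leq j\leq6$. In these dimensions we must decide whether $\ker\gamma$ contains an element of Kervaire invariant one.

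For $n=7$ and $n=15$ it does. Indeed, the images of $\nu^2$ and $\sigma^2$ are annihilated by $\eta$, and so they lie in $\ker\gamma$ by Proposition~\ref{prop:bP}(i).

Let $j\geq4$, and let $\beta\in\pi^s_{n-1}$ have Kervaire invariant one, with image $x\in A_{n-1}$. Then $\beta$ is detected by $h_j^2$. The product $h_1h_j^2$ is non-zero on the $E_2$-page of the Adams spectral sequence \cite[Theorem~2.5.1]{Ada60}. It cannot be hit by a differential, because the $E_2$-page vanishes in filtration at most one in the stem $2^{j+1}$. Hence $\beta\eta\neq0$.

The map $\beta$ induces zero on complex $K$-theory, so the complex $e$-invariant of $\beta\eta$ vanishes by the composition formula \cite[Proposition~3.2]{Ada66}. Since $n\equiv7\pmod8$, this invariant is injective on $\im J$, and so $\beta\eta\notin\im J$. It follows that $\iota\gamma(x)=x\eta\neq0$. Thus, for $n\in\{31,63,127\}$, condition \eqref{eq:criterion} fails exactly when $\Arf(K)=1$.

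The existence statement follows from Lemma~\ref{lem:x}(iv).
\end{proof}

\section{Surgeries and traces}\label{sec:traces}

Knots with exotic Gluck twists cannot be used to separate surgeries from traces, in the sense of \cite[Question~8.2]{BDH}.

\begin{corollary}
Let $K$ satisfy (i) or (ii) of Theorem~\ref{thm:B}. If $K'$ is a knot such that $S^n(K')$ is o.p.\ diffeomorphic to $S^n(K)$, then $X(K')$ is o.p.\ diffeomorphic to $X(K)$.
\end{corollary}

\begin{proof}
By \cite[Theorem~C]{BDH}, if two knots $K$ and $K'$ in $S^n$, $n\geq5$, have o.p.\ diffeomorphic surgeries, then their traces are o.p.\ diffeomorphic or $S^n_K$ is standard. Theorem~\ref{thm:B} excludes the second possibility.
\end{proof}

Theorem~\ref{thm:B} shows that reparametrising does not always make a Gluck twist standard. For traces, on the other hand, reparametrising accounts for all smooth structures. The following extends \cite[Proposition~8.5]{BDH} from slice knots to all knots, by a similar use of smoothing theory. It answers \cite[Question~8.4]{BDH} in the negative for $n\geq5$.

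\begin{proposition}
Let $K$ and $K'$ be knots in $S^n$ with $n\geq5$. If $X(K')$ is o.p.\ homeomorphic to $X(K)$, then it is o.p.\ diffeomorphic to the trace of a reparametrisation of $K$.
\end{proposition}

\begin{proof}
Since $\dim X(K)\geq6$, the isotopy classes of smooth structures on $X(K)$ correspond to $[X(K),\mathrm{Top}/O]$ \cite[Essays~I and~IV]{KS77}. Collapsing the $0$-handle and projecting the other handle to its core gives a homotopy equivalence $p\colon X(K)\to S^{n-1}$. If $n=5$, we are done because $\pi_4(\mathrm{Top}/O)=0$.

If $n\geq6$, then every $a\in\pi_{n-1}(\mathrm{Top}/O)\cong\Theta_{n-1}$ classifies a smooth structure on $D^{n-1}$ rel boundary that is obtained by coning a diffeomorphism of $S^{n-2}$. Give the handle $D^{n-1}\times D^2$ the product of this structure with the standard one, and leave the $0$-handle unchanged. The result is the trace of a reparametrisation of $K$, and it is classified by $a\circ p$. So every smooth structure on $X(K)$ arises in this way.
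\end{proof}

\section{Further questions}\label{sec:questions}

\subsection{The Kervaire sphere}

An answer to the following would remove the exception from Theorem~\ref{thm:D}.

\begin{question}
Let $n=2^j-3$ with $j\geq8$. Is the Kervaire sphere of dimension $n$ a Gluck twist?
\end{question}

By Lemma~\ref{lem:boundary} and Theorem~\ref{thm:kervaire}, this happens exactly when some map $S^{n-1}\cup_\eta e^{n+1}\to G/O$ pulls back $\kappa_{n+1}$ non-trivially. It is thus a version of the Kervaire invariant problem for the cofibre of $\eta$.

\subsection{Dissolving Gluck twists}

Let $B$ be the non-trivial linear $S^{n-2}$-bundle over $S^2$. Perform surgery on $S^n(K)$ along two parallel copies of the dual curve, one with each framing. Doing this in the two possible orders shows that $S^n_K\#B$ is diffeomorphic to $B$. For $n=4$ this is a familiar property of Gluck twists, and Theorem~\ref{thm:A} shows that in higher dimensions it does not force the twist to be standard.

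\begin{question}
For $n\geq5$, is every homotopy $n$-sphere $\Sigma$ with $\Sigma\#B\cong B$ a Gluck twist?
\end{question}

In dimension four, the Seifert class lies in $\pi_3(G/O)=0$. An exotic Gluck twist of $S^4$ would therefore have to be detected by different means.

\begin{thebibliography}{BDH\textsuperscript{+}25}

\bibitem[Ada60]{Ada60} J.~F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. (2) \textbf{72} (1960), 20--104.

\bibitem[Ada66]{Ada66} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem[BDH\textsuperscript{+}25]{BDH} V.~Bais, A.~Di~Prisa, D.~Hartman, C.-S. Hsueh, M.~Kegel, A.~Merz, M.~Pencovitch, A.~Ray, D.~Santoro, P.~Tru\"ol, and L.~Wakelin, \emph{On the detection of knots by their traces in high dimensions} (2025), arXiv:2511.07251.

\bibitem[BJM84]{BJM84} M.~G. Barratt, J.~D.~S. Jones, and M.~E. Mahowald, \emph{Relations amongst Toda brackets and the Kervaire invariant in dimension $62$}, J. London Math. Soc. (2) \textbf{30} (1984), 533--550.

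\bibitem[Bre67]{Bre67} G.~E. Bredon, \emph{A $\Pi_*$-module structure for $\Theta_*$ and applications to transformation groups}, Ann. of Math. (2) \textbf{86} (1967), 434--448.

\bibitem[Bri66]{Bri66} E.~Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. \textbf{2} (1966), 1--14.

\bibitem[Bro67]{Bro67} W.~Browder, \emph{Diffeomorphisms of $1$-connected manifolds}, Trans. Amer. Math. Soc. \textbf{128} (1967), 155--163.

\bibitem[Bro69]{Bro69} W.~Browder, \emph{The Kervaire invariant of framed manifolds and its generalization}, Ann. of Math. (2) \textbf{90} (1969), 157--186.

\bibitem[Bru71]{Bru71} G.~Brumfiel, \emph{Homotopy equivalences of almost smooth manifolds}, Comment. Math. Helv. \textbf{46} (1971), 381--407.

\bibitem[BMM73]{BMM73} G.~Brumfiel, I.~Madsen, and R.~J. Milgram, \emph{PL characteristic classes and cobordism}, Ann. of Math. (2) \textbf{97} (1973), 82--159.

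\bibitem[Glu62]{Glu62} H.~Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. \textbf{104} (1962), 308--333.

\bibitem[HHR16]{HHR16} M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. (2) \textbf{184} (2016), 1--262.

\bibitem[Hit74]{Hit74} N.~Hitchin, \emph{Harmonic spinors}, Advances in Math. \textbf{14} (1974), 1--55.

\bibitem[KM63]{KM63} M.~A. Kervaire and J.~W. Milnor, \emph{Groups of homotopy spheres. I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem[KS77]{KS77} R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Stud., vol.~88, Princeton University Press, 1977.

\bibitem[LS69]{LS69} R.~K. Lashof and J.~L. Shaneson, \emph{Classification of knots in codimension two}, Bull. Amer. Math. Soc. \textbf{75} (1969), 171--175.

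\bibitem[Lev66]{Lev66} J.~Levine, \emph{Polynomial invariants of knots of codimension two}, Ann. of Math. (2) \textbf{84} (1966), 537--554.

\bibitem[Lev70]{Lev70} J.~Levine, \emph{Inertia groups of manifolds and diffeomorphisms of spheres}, Amer. J. Math. \textbf{92} (1970), 243--258.

\bibitem[Lev85]{Lev85} J.~Levine, \emph{Lectures on groups of homotopy spheres}, Algebraic and geometric topology, Lecture Notes in Math., vol.~1126, Springer, 1985, pp.~62--95.

\bibitem[LWX24]{LWX24} W.~Lin, G.~Wang, and Z.~Xu, \emph{On the last Kervaire invariant problem} (2024), arXiv:2412.10879.

\bibitem[MM79]{MM79} I.~Madsen and R.~J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Stud., vol.~92, Princeton University Press, 1979.

\bibitem[MT67]{MT67} M.~Mahowald and M.~Tangora, \emph{Some differentials in the Adams spectral sequence}, Topology \textbf{6} (1967), 349--369.

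\bibitem[Mil65]{Mil65} J.~W. Milnor, \emph{Remarks concerning spin manifolds}, Differential and combinatorial topology, Princeton University Press, 1965, pp.~55--62.

\bibitem[Qui71]{Qui71} D.~Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971), 67--80.

\bibitem[Tod62]{Tod62} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Stud., vol.~49, Princeton University Press, 1962.

\bibitem[Wal99]{Wal99} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, second edition, Math. Surveys Monogr., vol.~69, American Mathematical Society, 1999.

\bibitem[Zha93]{Zha93} W.~Zhang, \emph{Spin$^c$-manifolds and Rokhlin congruences}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{317} (1993), 689--692.

\end{thebibliography}

\end{document}
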